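\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\M}{\operatorname{M}}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}

\title{A Short Proof of the Tiling Formula for Dragon Regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lai extended Propp's Aztec dragons to two families of six-sided regions, and showed that the number of tilings of each region is a power of $2$ times a power of $3$. We give a short proof of this theorem. One explicit null vector of a Kasteleyn matrix yields, by Cramer's rule, a two-term recurrence that reduces every region to a single tile. The primes $2$ and $3$ come from the lengths $2$ and $\sqrt3$ of the diagonals of a regular hexagon.
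\end{abstract}

\section{Introduction}

The \emph{dragon lattice} is the tessellation of the plane in which a regular hexagon, a square, an equilateral triangle and another square surround each vertex, in this order. We call these polygons \emph{cells}. A \emph{tile} is a pair of cells with a common edge, and a \emph{tiling} of a finite union of cells $R$ is a partition of $R$ into tiles. Tilings are the same as perfect matchings of the \emph{dual graph} of $R$, which has a vertex for each cell and an edge for each tile. We write $\M$ both for the number of tilings of a region and for the number of perfect matchings of a graph.

Propp \cite[Problem 15]{Propp} defined the \emph{Aztec dragons} on this lattice. Wieland (unpublished) and Ciucu \cite{Ciucu} showed that the dragon of order $n$ has $2^{n(n+1)}$ tilings. Cottrell and Young \cite{CY} added dragons of half-integer order, and Leoni, Musiker, Neel and Turner \cite{LMNT} studied the two-parameter \emph{Aztec castles}. These counts are all special cases of Lai's formula \cite{Lai} for the three-parameter \emph{dragon regions}, which is Theorem \ref{main} below.

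Lai's proof derives five bilinear recurrences from Kuo's condensation theorem \cite{Kuo}. They feed an induction with four cases, whose $81$ base regions are checked by computer. Lai and Musiker \cite{LM} later obtained a weighted formula for a larger family of contours, also by condensation.

In this paper we prove the full theorem from one two-term linear recurrence, with one base case, a single edge. The only result on matchings that we quote is Kasteleyn's determinant theorem. In Section 2 we describe all the regions at once by the signs of six affine functions. In Section 3 we attach to each cell a rational function whose poles are given by these signs. A sum of its residues is a null vector of a Kasteleyn matrix with one surplus column, and Cramer's rule turns this vector into the recurrence. Section 4 solves the recurrence. Section 5, which is not needed for Theorem \ref{main}, treats some further regions.

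Several ingredients are borrowed. The matrix and the rational functions are those of Kenyon's work on isoradial graphs \cite{Kenyon}; see also Mercat \cite{Mercat}. Signed side lengths are from \cite{LM}. Maximal minors of rectangular Kasteleyn matrices are discussed by Speyer \cite{Speyer}, and Galashin \cite{Galashin} describes the resulting boundary measurements for isoradial weights. Closest in method is the work of Berggren, Borodin and George \cite{BBG}. Extending a formula of Boutillier and de Tili\`ere \cite{BdT}, they invert the Kasteleyn matrix of a general \emph{astroidal zig-zag graph} by double contour integrals of such functions. The recent preprint \cite{Tau} builds graphs of this kind from sign patterns and has the Aztec dragons among its examples. We have seen only excerpts of it, and we claim no novelty for the description by signs. Our contribution is the short route from a single null vector to the enumeration.

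\section{Dragon regions}

We identify each cell with its center. The hexagons are then the vertices of a triangular lattice $\T$, which we take to have unit edges, some of them vertical. The squares are the midpoints of the edges of $\T$, and the triangles are the centers of its faces. Squares are \emph{black} and all other cells are \emph{white}. Let $\Gamma$ be the dual graph of the whole dragon lattice, drawn with straight edges. It is bipartite, and its faces are kites with an angle of $60^\circ$ at a hexagon and an angle of $120^\circ$ at a triangle. No edge of $\Gamma$ crosses a line of $\T$.

Let $\varepsilon=\pm1$, let $a,b,c$ be integers, and put
\[
d=2b-a-2c+\varepsilon,\qquad e=3b-2a-2c+\varepsilon,\qquad f=c+d-a .
\]
Assume that
\begin{equation}\label{hyp}
b\ge2\qquad\text{and}\qquad a,c,d,e\ge0 .
\end{equation}
From a hexagon, walk along $\T$ for $a$ steps southwest, $b$ southeast, $c$ north, $d$ northeast, $e$ northwest and $f$ south (that is, $|f|$ north if $f<0$). The resulting \emph{contour} is a simple closed polygon, some of whose sides may be single points.\footnote{To see that it is simple, put the $b$-side at the bottom and measure height in rows of $\T$. The $e$-side has height $h=c+d$, which is positive because $c=d=0$ would give $e<0$. At height $y\in[0,h]$ the two paths rising from the ends of the $b$-side are $b+y-\min(y,a)-\min(y,c)\ge b-\min(a,c)$ apart. This is positive, since $e\ge0$ gives $4\min(a,c)\le3b+1<4b$. If $f<0$, the part above height $h$ consists of two sides of a triangle.}

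For $\varepsilon=1$ we \emph{mark} the $b$- and $e$-sides, and also the $f$-side if $f<0$. For $\varepsilon=-1$ we mark the $a$-, $c$- and $d$-sides, and also the $f$-side if $f\ge0$. Now take the cells inside or on the contour. Discard the squares on the contour, the hexagons on marked sides (endpoints included), and the triangles adjacent to squares on marked sides. What remains is the dragon region of \cite{Lai}, denoted by $DR^{(1)}_{a,b,c}$ if $\varepsilon=1$ and by $DR^{(2)}_{a,b,c}$ if $\varepsilon=-1$. For example, $DR^{(1)}_{n,n,0}$ is the Aztec dragon of order $n$.

\begin{thm}[Lai \cite{Lai}]\label{main}
If \eqref{hyp} holds with $\varepsilon=1$, then
\[
\M\left(DR^{(1)}_{a,b,c}\right)=2^{(b-c+1)(2b-a-c)+(a-b)^2}\,3^{(a-b+c)(a-b+c-1)/2}.
\]
If \eqref{hyp} holds with $\varepsilon=-1$, then
\[
\M\left(DR^{(2)}_{a,b,c}\right)=2^{(b-c-1)(2b-a-c)+(a-b)^2}\,3^{(a-b+c)(a-b+c+1)/2}.
\]
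\end{thm}

We now give a description of the regions in which the different shapes need not be told apart. Identify the plane with $\mathbb C$, with a hexagon at $0$, and let $\zeta=\exp(\pi\mathrm i/3)$. Indices are read modulo $6$. The linear functions
\[
x_j(z)=\tfrac{2}{\sqrt3}\operatorname{Re}(\zeta^{-j}z)
\]
satisfy $x_{j+3}=-x_j$ and $x_{j-1}+x_{j+1}=x_j$, and their integer level sets are the lines of $\T$. At a hexagon all the $x_j$ are integers. At a square two are integers and four lie in $\Z+\frac12$. At a triangle their fractional parts are alternately $\frac13$ and $\frac23$.

For $n\in\Z^6$ put $\lambda_j=x_j+n_j$. The following combinations are constant on the plane, so they are integers depending only on $n$:
\begin{equation}\label{const}
\begin{aligned}
\deg n&=\lambda_1+\dots+\lambda_6, &\qquad s_j&=\lambda_{j-1}-\lambda_j+\lambda_{j+1},\\
\sigma_j&=\lambda_j+\lambda_{j+3}, & \tau_j&=\lambda_{j-2}+\lambda_j+\lambda_{j+2}.
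\end{aligned}
\end{equation}
Call $n$ \emph{good} if $s_2\ge0$ and $s_5\ge0$. For a cell $v$ define
\[
N(v)=\begin{cases}\{j:\lambda_j(v)<0\}&\text{if $v$ is black,}\\ \{j:\lambda_j(v)\le0\}&\text{if $v$ is white.}\end{cases}
\]
A \emph{run} of a set of indices is a maximal block of cyclically consecutive elements; the set of all six indices is one run. For good $n$, let
\[
G(n)=\text{the subgraph of $\Gamma$ induced by the cells $v$ for which $N(v)$ has two runs.}
\]
This graph is finite. Indeed, far from the origin at most one pair $x_j,x_{j+3}$ is small, and the signs of the other four force a single run.

We call $\{1,2,3\}$ and $\{4,5,6\}$ the \emph{halves}, and record three facts.
\begin{enumerate}
\item[(F1)] \emph{If a black cell $v$ is adjacent to a white cell $w$, then $N(v)\subseteq N(w)$.} This holds because the edge $vw$ crosses no line of $\T$.
\item[(F2)] \emph{If $n$ is good, then $N(v)$ has at most two runs. It has two exactly when it meets both halves and contains neither $\{3,4\}$ nor $\{6,1\}$, and the runs are then its intersections with the halves.} Indeed, $\lambda_2\le\lambda_1+\lambda_3$ and $\lambda_5\le\lambda_4+\lambda_6$, so $N(v)$ meets each half in a possibly empty interval.
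\item[(F3)] \emph{If $\deg n=1$, then $N(v)\neq\emptyset$.} Otherwise all $\lambda_j(v)$ are non-negative and at least four are positive. Then $\sigma_1,\sigma_2,\sigma_3$ are non-negative integers, at least two of them positive, although their sum is $1$.
\end{enumerate}

\begin{lem}\label{ident}
For each dragon region there is a good $n$ of degree $1$ with
\begin{equation}\label{sides}
(s_1,\dots,s_6)=\begin{cases}(f,a,-b,c,d,-e)&\text{if }\varepsilon=1,\\(-a,b,-c,-d,e,-f)&\text{if }\varepsilon=-1,\end{cases}
\end{equation}
such that, up to a symmetry of the lattice, $G(n)$ consists of the cells strictly inside the contour, the squares on marked sides, and the hexagons of the contour that lie on no marked side.
\end{lem}

\begin{proof}
For any $n$, consecutive lines $\lambda_j=0$ meet at the corners of a closed polygon. Its $j$th side is
\[
L_j=\{z:\lambda_j(z)=0,\ \lambda_{j-1}(z)\lambda_{j+1}(z)\ge0\},
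\]
with side vector $-\mathrm i\zeta^js_j$. The side vectors of our contour are the numbers \eqref{sides} times unit vectors that turn clockwise by $60^\circ$ at each step. After a reflection of the lattice, these unit vectors are $-\mathrm i\zeta^j$. Choose $n_j$ so that the line $\lambda_j=0$ contains the $j$th side of the contour. Then that side is $L_j$ and \eqref{sides} holds, so $n$ is good and $\deg n=\sum s_j=1$. Marked sides have $s_j\le0$ and $j\ne2,5$, and unmarked sides have $s_j\ge0$.

For a point $z$, let $\nu(z)$ be the number of runs of $\{j:\lambda_j(z)<0\}$. If $\lambda_j(z)=0$ and $z\notin L_j$, then $\lambda_{j-1}(z)\lambda_{j+1}(z)<0$, so including $j$ would not change the number of runs. Hence, off the contour, $\nu$ is locally constant and counts the runs of $N(v)$ at cells of either color. In particular $\nu=1$ outside the contour.

At an interior point of $L_j$, both $\lambda_{j\pm1}$ have the sign of $s_j$. Including $j$ therefore creates a run if $s_j>0$, and merges two runs if $s_j<0$ (we cannot get all six indices, as $\deg n=1$). So $\nu$ jumps across the contour, and $\nu=2$ inside by (F2) and (F3). A square $v$ on $L_j$ has $j\notin N(v)$, so $N(v)$ has two runs exactly when $s_j<0$.

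A hexagon $w$ on a marked side $L_j$ has $j-1,j,j+1\in N(w)$, so $w\notin G(n)$ by (F2). For any other hexagon $w$ of the contour, let $L_i,\dots,L_k$ be the consecutive sides containing it, where possibly $i=k$. At $w$ we have $\lambda_i=\dots=\lambda_k=0$ and $\lambda_{i-1},\lambda_{k+1}>0$, so $\{i,\dots,k\}$ is a run. If it were the only run, the remaining $\lambda_j(w)$ would be positive integers with sum $1$. Then \eqref{const} would give $|s_j|\le1$ for all $j$, contrary to $b\ge2$. Thus $w\in G(n)$.
\end{proof}

\section{A recurrence for the numbers of tilings}

Let $\delta_1,\dots,\delta_6$ be the standard basis of $\Z^6$. Adding $\delta_j$ to a vector lowers $s_j$ by $1$, raises $s_{j-1}$ and $s_{j+1}$ by $1$, and fixes the other three. So if $m$ is good and $s_j(m)\ge1$, then $m+\delta_j$ is good. Put
\[
\rho_j(m)=2^{\sigma_j(m)}\,3^{\tau_j(m)/2}.
\]
Our recurrence, for a function $X$ on good vectors of degree $1$, is
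\begin{equation}\tag{R}\label{R}
\frac{X(m+\delta_i)}{\rho_i(m)}=\frac{X(m+\delta_j)}{\rho_j(m)}
\qquad\text{if $m$ is good, $\deg m=0$ and $s_i(m),s_j(m)\ge1$.}
\end{equation}
We will prove it for a determinant, which counts matchings by the following classical theorem (see \cite{Kuperberg} for complex weights).

\begin{thm}[Kasteleyn \cite{Kasteleyn}]\label{kast}
Let $H$ be a finite plane bipartite graph with equally many white and black vertices, all of whose bounded faces are quadrilaterals. Let $K$ be a white-by-black matrix whose entries have modulus $1$ on edges and vanish elsewhere. If
\[
K(w,v)K(w',v')=-K(w,v')K(w',v)
\]
for every bounded face $wvw'v'$, then $\M(H)=|\det K|$.
\end{thm}

For a white cell $w$ and a black cell $v$, set $K(w,v)=(v-w)/|v-w|$ if they are adjacent, and $K(w,v)=0$ otherwise. Every kite of $\Gamma$ satisfies the condition of Theorem \ref{kast}, because its angles at the two white vertices add up to $180^\circ$. For a finite induced subgraph $H$ of $\Gamma$, let $K_H$ be the corresponding submatrix of $K$. Put $D(H)=|\det K_H|$ if $K_H$ is square, and $D(H)=0$ otherwise. We abbreviate $D(G(n))$ to $D(n)$.

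In the next two lemmas $m$ is good and has degree $0$, and $\lambda_j$, $s_j$ and $N$ refer to $m$. For a cell $v$ define
\[
E_v(t)=\prod_{j=1}^6(t-\zeta^j)^{\lfloor\lambda_j(v)\rfloor},\qquad
F(v)=\sum_{j=1}^3\Res_{t=\zeta^j}E_v(t).
\]
If $v$ is black, the poles of $E_v$ are the $\zeta^j$ with $j\in N(v)$. Moreover, four of the $\lambda_j(v)$ lie in $\Z+\frac12$, so $E_v$ has degree $-2$ and its residues sum to zero. For black $v$ we therefore also have
\begin{equation}\label{other}
F(v)=-\sum_{j=4}^6\Res_{t=\zeta^j}E_v(t).
\end{equation}

\begin{lem}\label{null}
The values of $F$ on the black vertices of $G(m)$ form a null vector of $K_{G(m)}$.
\end{lem}

\begin{proof}
We first check that, for every white cell $w$,
\begin{equation}\label{CR}
\sum_{v}K(w,v)E_v(t)=0,
\end{equation}
where $v$ runs over all neighbors of $w$ in $\Gamma$. The neighbors of a hexagon $w$ are the six points $v=w-(\zeta^k+\zeta^{k+1})/(2\sqrt3)$. Passing from $w$ to $v$ lowers $\lfloor\lambda_k\rfloor$ and $\lfloor\lambda_{k+1}\rfloor$ by $1$ and fixes the other floors. So the sum is a constant times
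\[
E_w\sum_{k=1}^6\frac{\zeta^{k+1}-\zeta^k}{(t-\zeta^k)(t-\zeta^{k+1})}
=E_w\sum_{k=1}^6\left(\frac1{t-\zeta^{k+1}}-\frac1{t-\zeta^k}\right)=0 .
\]
The neighbors of a triangle $w$ are the points $v=w+\zeta^k/(2\sqrt3)$, where $k$ runs over the three even or the three odd indices. Passing to $v$ raises $\lfloor\lambda_k\rfloor$ by $1$ and fixes the other floors. So the sum is $E_w\sum_k\zeta^k(t-\zeta^k)=0$.

Taking residues in \eqref{CR} gives $\sum_vK(w,v)F(v)=0$. It remains to show that $F(v)=0$ whenever $v\notin G(m)$ is adjacent to a white $w\in G(m)$. By (F1) and (F2), $N(v)$ contains neither $\{3,4\}$ nor $\{6,1\}$. Since $v\notin G(m)$, it must miss one of the halves. Then $F(v)=0$, by the definition of $F$ or by \eqref{other}.
\end{proof}

\begin{lem}\label{strip}
If $s_j\ge1$, then $G(m)$ has a black vertex $v_j$ such that $\lambda_j(v_j)=-\frac12$, the index $j$ is the only element of $N(v_j)$ in its half, and
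\[
D(G(m)-v_j)=D(m+\delta_j).
\]
\end{lem}

\begin{proof}
Write $\ell=s_j$, and let $N'$ refer to $m+\delta_j$. The sets $N(v)$ and $N'(v)$ differ only for black cells with $-1\le\lambda_j<0$ and white cells with $-1<\lambda_j\le0$. For these, $N'(v)=N(v)\setminus\{j\}$, and $\lambda_{j-1}+\lambda_{j+1}=\lambda_j+\ell$ shows that at most one of $j\pm1$ lies in $N(v)$. If one does, deleting $j$ does not change the number of runs. If neither does, deleting $j$ removes the run $\{j\}$, so by (F2) and (F3) the number of runs drops from two to one. Thus
\[
G(m+\delta_j)=G(m)-S,
\]
where $S$ is the set of cells of the second kind. By (F2), for $u\in S$ the index $j$ is the only element of $N(u)$ in its half, and so $N'(u)$ misses this half. By (F1), no white cell of $S$ has a neighbor in $G(m+\delta_j)$.

The set $S$ lies in the trapezoid $-1\le\lambda_j\le0$, $\lambda_{j\pm1}\ge0$, which is one row of $\T$ with bases of lengths $\ell$ and $\ell-1$. It has two parts. The first is a path through the $2\ell$ squares with $\lambda_j=-\frac12$, joined alternately by the $\ell$ triangles standing on the long base and the $\ell-1$ hexagons interior to that base. The second consists of the $\ell-1$ squares on the short base and the $\ell-1$ triangles standing on it.

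Let $v_j$ be an end of the path. The white cells of the path have no neighbors in $S$ off the path. So in a perfect matching of $S-v_j$ the rest of the path is forced, and then each remaining triangle is forced onto its square on the short base. Thus $S-v_j$ has exactly one perfect matching, and $D(S-v_j)=1$. The matrix of $G(m)-v_j$ is block triangular, with diagonal blocks $K_{S-v_j}$ and $K_{G(m+\delta_j)}$, and the lemma follows.
\end{proof}

\begin{lem}\label{Drec}
The function $D$ satisfies \eqref{R}.
\end{lem}

\begin{proof}
Take $v_i$ and $v_j$ from Lemma \ref{strip}. By the definition of $F$ or by \eqref{other}, $F(v_j)$ is, up to sign, the residue of $E_{v_j}$ at the simple pole $\zeta^j$. The distances from $\zeta^j$ to $\zeta^{j\pm1}$, $\zeta^{j\pm2}$ and $\zeta^{j+3}$ are $1$, $\sqrt3$ and $2$. At $v_j$ every $\lambda_k$ lies in $\frac12\Z$, and \eqref{const} gives $\lambda_{j+3}=\sigma_j+\frac12$ and $\lambda_{j-2}+\lambda_{j+2}=\tau_j+\frac12$. Hence
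\[
|F(v_j)|=2^{\lfloor\lambda_{j+3}\rfloor}\,\sqrt3^{\,\lfloor\lambda_{j-2}\rfloor+\lfloor\lambda_{j+2}\rfloor}=2^{\sigma_j}3^{\tau_j/2}=\rho_j(m),
\]
and likewise $|F(v_i)|=\rho_i(m)$. By Lemma \ref{strip}, the identity to be proved is now
\[
|F(v_j)|\,D(G(m)-v_i)=|F(v_i)|\,D(G(m)-v_j).
\]
Both sides vanish unless $K_{G(m)}$ has full rank and exactly one more column than it has rows. In that case Cramer's rule says that its kernel is spanned by the vector of its signed maximal minors. By Lemma \ref{null}, $F$ is a multiple of this vector, which gives the identity.
\end{proof}

With $\binom{y}{2}=y(y-1)/2$ for every integer $y$, define for $n\in\Z^6$
\[
\Phi(n)=2^{\binom{\sigma_1}2+\binom{\sigma_2}2+\binom{\sigma_3}2}\,\sqrt3^{\,\binom{\tau_1}2+\binom{\tau_2}2}.
\]

\begin{lem}\label{Phirec}
The function $\Phi$ satisfies \eqref{R}.
\end{lem}

\begin{proof}
Note that $\sigma_j$ depends only on $j$ modulo $3$, and $\tau_j$ only on $j$ modulo $2$. Adding $\delta_j$ raises these two numbers by $1$ and fixes the other three that occur in $\Phi$. Hence $\Phi(m+\delta_j)=\rho_j(m)\Phi(m)$.
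\end{proof}

\section{Proof of Theorem \ref{main}}

We first show that
\begin{equation}\label{DPhi}
D(n)=\Phi(n)\qquad\text{for every good $n$ of degree $1$.}
\end{equation}
Put $p=s_2$, $q=s_1+s_2$ and $r=s_2+s_3$. Moving the origin to another hexagon changes none of $s_j$, $D$, $\Phi$, and it allows us to make $n_1=n_2=0$. Then $n=(0,0,p,r,1-q-r,q-p)$. Thus $Q=D/\Phi$ is a function of $(p,q,r)$. As $s_5=2(q+r)-1-p$, its domain is $0\le p\le2(q+r)-1$.

The vector $m=n-\delta_5$ is good, has degree $0$, has $s_5(m)\ge1$, and has the same $s_1,s_2,s_3$ as $n$. By Lemmas \ref{Drec} and \ref{Phirec}, we get $Q(n)=Q(m+\delta_j)$ for every $j\in\{1,2,3\}$ with $s_j\ge1$. For $j=2,1,3$ this reads
\begin{align*}
Q(p,q,r)&=Q(p-1,q,r)&&\text{if }p>0,\\
Q(p,q,r)&=Q(p+1,q,r+1)&&\text{if }q>p,\\
Q(p,q,r)&=Q(p+1,q+1,r)&&\text{if }r>p.
\end{align*}
By the first line, $Q$ does not depend on $p$. By the other two, taken at $p=0$, we may increase either of $q,r$ without changing $Q$, provided that the other is positive. One of them is always positive, since $q+r\ge1$. So every pair $(q,r)$ can be moved to $(k,k)$ for all large $k$, and $Q$ is constant.

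To find the constant take $n=\delta_6$, which is good and has $\Phi(n)=1$. For the zero vector every $N(v)$ is a single run, and passing to $\delta_6$ can only delete the index $6$. So a cell of $G(\delta_6)$ has $5,1\in N(v)$ and $6\notin N(v)$. Since $\lambda_6=x_5+x_1+1$, this leaves the hexagon $0$, the triangle with $x_5=x_1=-\frac13$, and the square with $x_5=x_1=-\frac12$. The hexagon has the single run $\{1,\dots,5\}$. The other two cells have $3\notin N(v)$, hence two runs, and they are adjacent. Thus $G(\delta_6)$ is one edge, $Q=1$, and \eqref{DPhi} is proved.

\medskip

Now let $R$ be a dragon region, and take $n$ from Lemma \ref{ident}. The graph $G(n)$ is drawn inside or on the contour, and it contains every cell strictly inside. So its cycles enclose only its own vertices, and its bounded faces are kites. Its matrix is square because $D(n)=\Phi(n)\neq0$. Theorem \ref{kast} gives $\M(G(n))=\Phi(n)$.

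A square on a marked side has only one neighbor in $G(n)$, namely the adjacent triangle inside the contour. These pendant edges belong to every perfect matching, and they are disjoint because a perfect matching exists. Deleting their ends leaves the dual graph of $R$. Hence $\M(R)=\Phi(n)$.

It remains to evaluate $\Phi(n)$. By \eqref{const},
\[
s_j+s_{j+1}=\sigma_{j-1},\qquad s_{j-1}+s_j+s_{j+1}=\tau_j,\qquad \sigma_1+\sigma_2+\sigma_3=\tau_1+\tau_2=1 .
\]
By \eqref{sides}, three consecutive $s_j$ equal $\varepsilon a,-\varepsilon b,\varepsilon c$. With $\alpha=b-a$ and $\gamma=b-c$, the exponent of $2$ is therefore
\[
\binom{-\varepsilon\alpha}2+\binom{-\varepsilon\gamma}2+\binom{1+\varepsilon(\alpha+\gamma)}2
=(\gamma+\varepsilon)(\alpha+\gamma)+\alpha^2,
\]
which is $(b-c+\varepsilon)(2b-a-c)+(a-b)^2$. Since $\binom{y}{2}=\binom{1-y}{2}$, the exponent of $3$ is
\[
\binom{\varepsilon(a-b+c)}2=\frac{(a-b+c)(a-b+c-\varepsilon)}2 .
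\]
These are the two formulas of Theorem \ref{main}. \qed

\section{A further application of the method}

Identity \eqref{DPhi} covers more contours than those of the dragon regions. For instance, if $0<p<\min(q,r)$, then three consecutive $s_j$ are positive, which never happens in \eqref{sides}. Contours of this more general kind were introduced in \cite{LM}. To count their matchings we only have to check that Kasteleyn's theorem still applies.

\begin{thm}
Let $n$ be good of degree $1$, and define $p,q,r$ as in Section 4. Then
\[
\M(G(n))=2^{q^2+qr+r^2-q-r}\,3^{\binom{q+r-p}{2}}.
\]
\end{thm}

\begin{proof}
Consider the four unbounded convex open sets
\[
\{\lambda_1,\lambda_2,\lambda_3>0\},\quad\{\lambda_4,\lambda_5,\lambda_6>0\},\quad\{\lambda_3,\lambda_4<0\},\quad\{\lambda_6,\lambda_1<0\}.
\]
Along an edge of $\Gamma$ with black end $v$ and white end $w$, we have $\lambda_j\le0$ for $j\in N(v)$ and $\lambda_j\ge0$ for $j\notin N(w)$. By (F2), the edges of $G(n)$ therefore avoid all four sets, while each cell not in $G(n)$ lies in the closure of one of them. So no cycle of $G(n)$ encloses such a cell, and the bounded faces of $G(n)$ are kites. Theorem \ref{kast} and \eqref{DPhi} give $\M(G(n))=\Phi(n)$. Finally, $(\sigma_1,\sigma_2,\sigma_3)=(r,1-q-r,q)$ and $\tau_2=1-\tau_1=q+r-p$.
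\end{proof}

\end{document}
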